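\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb,mathtools,enumitem}
\usepackage[margin=25mm]{geometry}
\usepackage[bookmarks=false]{hyperref}

\setlist{topsep=1.2ex, itemsep=0.3ex}
\setlist[enumerate]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\Nb}{\overline{\mathbb{N}}}
\newcommand{\Rp}{\mathbb{R}_{\geq 0}}
\newcommand{\Rpp}{\mathbb{R}_{>0}}
\newcommand{\bcm}{\mathsf{bcm}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fC}{\mathfrak{C}}
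\newcommand{\one}{\mathbf{1}}
\newcommand{\dto}{\xrightarrow{\mathrm{d}}}

\title{A short proof of the convergence of space-time occupation measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Noda's convergence theorem for positive continuous
additive functionals (PCAFs) and space-time occupation measures (STOMs) of
Markov processes on varying metric spaces. It covers deterministic and random
spaces, under the original hypotheses.

The proof rests on two observations. First, the path of a process is encoded by
the STOM of the PCAF $A_t=t$. Second, by Kac's moment formula, finitely many
STOMs converge jointly in distribution as soon as their expectations converge
locally uniformly in the starting point. The theorem thereby reduces to a
first-moment computation, and no additive functional has to be approximated.
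\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Occupation times, local times and the clocks of time changes are all positive
continuous additive functionals (PCAFs). When a sequence of Markov processes has
a scaling limit, one therefore often needs their PCAFs to converge with them.
This is not automatic, since a PCAF is rarely a continuous function of the path.

Noda~\cite{Noda_STOM} obtained a general result of this kind for processes whose
state spaces converge in a Gromov--Hausdorff-type sense. It is phrased in terms
of the \emph{space-time occupation measure (STOM)} of a PCAF $A$ of a process
$X$, which is the random measure $\Pi$ given by
\begin{equation}\label{eq:STOM}
  \Pi(f)\coloneqq\int_0^\infty f(X_t,t)\,dA_t .
\end{equation}
The result leads to scaling limits for the collisions of random walks on random
graphs \cite{Noda_STOM,CSW}. In its original proof, $\Pi$ is truncated in space
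and mollified by the heat kernel, and the error is controlled by the $L^2$
estimate for differences of PCAFs from \cite{Noda_Revuz}.

This paper proves the same result without those approximations. It makes the
following two points.
\begin{enumerate}
  \item Convergence of the expectations of STOMs, along all convergent sequences
    of starting points, already implies their joint convergence in distribution
    (Theorem~\ref{thm:means}).
  \item Noda's theorem is the case of two STOMs, one of which is the path
    itself. The version for random spaces is a formal consequence of the
    deterministic one.
\end{enumerate}

\subsection{An overview of the framework}\label{sec:framework}

We adopt the setting of \cite{Noda_STOM}. A \emph{$\bcm$ space} is a non-empty
metric space whose closed balls are compact. Let $(S,d,\rho)$ be such a space
with a root $\rho$, and write $S^{(r)}$ for the closed ball of radius $r$ about
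$\rho$.

\medskip\noindent\textbf{Processes and measures.}
Let $X=((X_t)_{t\ge0},(P^x)_{x\in S})$ be a conservative standard process on $S$
\cite{BG}. We suppose that, with respect to a $\sigma$-finite measure, $X$ has a
jointly continuous heat kernel $p\colon\Rpp\times S\times S\to\Rp$ satisfying the
Chapman--Kolmogorov equation, and that $(t,x,y)\mapsto p(t,y,x)$ is the heat
kernel of another standard process. Let $\mu$ be a Radon measure on $S$ charging
no semipolar set. We put
\[
  \cR_p^\alpha\mu^{(r)}(x)
  \coloneqq\int_0^\infty\!\!\int_{S^{(r)}}e^{-\alpha t}p(t,x,y)\,\mu(dy)\,dt,
  \qquad
  \gamma(r,\delta)
  \coloneqq\sup_{x\in S^{(r)}}\int_0^\delta\!\!\int_{S^{(r)}}p(t,x,y)\,\mu(dy)\,dt .
\]
One says that $\mu$ is in the \emph{local Kato class} if
$\|\cR_p^\alpha\mu^{(r)}\|_\infty\to0$ as $\alpha\to\infty$ for every $r$. In that
case the Revuz correspondence \cite[Proposition~V.1 and Theorem~VI.1]{Revuz}
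provides a PCAF $A$, unique up to equivalence, such that
\begin{equation}\label{eq:Revuz}
  E^x\Bigl[\int_0^\infty e^{-\alpha t}f(X_t)\,dA_t\Bigr]
  =\int_0^\infty\!\!\int_S e^{-\alpha t}p(t,x,y)f(y)\,\mu(dy)\,dt
\end{equation}
for all $x\in S$, $\alpha>0$ and Borel $f\ge0$. We call $A$ and its STOM $\Pi$
the PCAF and the STOM \emph{of $\mu$}. Duality and semipolar sets serve only to
define $A$ and will not appear again.

\medskip\noindent\textbf{Law maps.}
For a random element $Y$ on the sample space of $X$, its \emph{law map} is
$\cL_Y(x)\coloneqq P^x(Y\in\cdot)$. We abbreviate
\[
  \cX\coloneqq(S,d,\rho,\mu,p,\cL_X),\qquad
  \cX[Y]\coloneqq(S,d,\rho,\mu,p,\cL_{(X,Y)}).
\]
Such tuples converge when all their entries converge after the spaces have been
embedded in a common one; see Section~\ref{sec:GH}. In this introduction, paths
carry the $J_1$-Skorohod topology, and STOMs are tested against bounded
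continuous functions that vanish after a finite time.

\subsection{Main results}\label{sec:main}

For each $n\in\Nb\coloneqq\NN\cup\{\infty\}$, let $S_n$, $X_n$, $p_n$, $\mu_n$,
$\gamma_n$ and $\cX_n$ be as above. Suppose that $\cL_{X_n}$ is continuous and
that $\mu_n$ is in the local Kato class, with STOM $\Pi_n$. We reprove the
following two theorems.

\begin{thm}[{Noda \cite[Theorem~1.3]{Noda_STOM}}]\label{thm:intro-det}
  Suppose that $\cX_n\to\cX_\infty$ and that, for every $r>0$,
  \[
    \lim_{\alpha\to\infty}\limsup_{n\to\infty}
    \|\cR_{p_n}^\alpha\mu_n^{(r)}\|_\infty=0,
    \quad\text{or equivalently}\quad
    \lim_{\delta\to0}\limsup_{n\to\infty}\gamma_n(r,\delta)=0 .
  \]
  Then each $\cL_{(X_n,\Pi_n)}$ is continuous, and
  $\cX_n[\Pi_n]\to\cX_\infty[\Pi_\infty]$.
\end{thm}

Next let the tuples $\cX_n$ be random, and write $\mathbf{E}_n$ for the
expectation over the environment.

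\begin{thm}[{Noda \cite[Theorem~1.4]{Noda_STOM}}]\label{thm:intro-rdm}
  Suppose that $\cX_n\dto\cX_\infty$ and that, for every $r>0$,
  \[
    \lim_{\alpha\to\infty}\limsup_{n\to\infty}
    \mathbf{E}_n\bigl[\|\cR_{p_n}^\alpha\mu_n^{(r)}\|_\infty\wedge1\bigr]=0,
    \quad\text{or equivalently}\quad
    \lim_{\delta\to0}\limsup_{n\to\infty}\mathbf{E}_n[\gamma_n(r,\delta)\wedge1]=0 .
  \]
  Then $\cX_n[\Pi_n]\dto\cX_\infty[\Pi_\infty]$.
\end{thm}

We in fact prove the general forms \cite[Theorems~6.6 and~6.14]{Noda_STOM}, which
allow the weaker $L^0$ topology on paths, transformed state spaces and additional
structures, and which include the PCAFs. See Theorems~\ref{thm:det}
and~\ref{thm:rdm}.

\medskip\noindent\textbf{Sketch of the proofs.}
Replace the path $X_n$ by the measure $\Lambda(X_n)=\delta_{X_n(t)}(dy)\,dt$,
which is the STOM of the PCAF $t\mapsto t$. Its expectation converges because
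$X_n$ does. The expectation of $\Pi_n$ is $p_n(t,x,y)\,\mu_n(dy)\,dt$. This
converges away from $t=0$ because $p_n$ and $\mu_n$ do, and the hypothesis on the
potentials says that no mass accumulates at $t=0$. By Kac's formula, the $k$-th
moment of $\Lambda(X_n)(f_1)+\Pi_n(f_2)$ is $k!\,K_n^k1$, where the operator $K_n$
integrates against these two expectations. Hence all moments converge, by
induction on $k$, and the method of moments applies.

\medskip\noindent\textbf{Background.}
The tools are classical. The moment formula goes back to Kac~\cite{Kac}; see
\cite{FP,KN} for general PCAFs. We derive it by the usual time change, as is done
in \cite{KN}. Its use for limit theorems goes back at least to Darling and
Kac~\cite{DK}, and the bound $k!\,c^k$ on the moments is
Khas'minskii's~\cite{Kha}. The measure $\Lambda(X)$ is, up to a weight, the
pseudo-path used by Meyer and Zheng~\cite{MZ}.

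For a fixed process, the principle that expectations govern the convergence of
additive functionals is due to Dynkin \cite[Theorem~6.4]{Dynkin}. The closest
result to Theorem~\ref{thm:means} that we know is that of Kartashov and
Kulik~\cite{KK}. They extend Dynkin's theorem to sequences of Markov chains by
$L^2$ estimates, assuming a coupling with the limit that retains a Markov
property. Theorem~\ref{thm:means} needs no coupling. Its proof is nearer in spirit
to the method of Gikhman and Portenko, who pass to the limit in equations for
characteristic functions (see \cite{Portenko} and \cite[Section~1]{KK}).

A moment formula for a single STOM is recorded in
\cite[Proposition~4.19]{Noda_STOM}, although the convergence proof there goes by
mollification. Our elementary Lemmas~\ref{lem:lift}, \ref{lem:integral}
and~\ref{lem:mean}, and the semicontinuity of potentials in Lemma~\ref{lem:lsc},
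also have counterparts in that paper (Appendix~C, Section~2.3, Propositions~4.8
and~4.19, and Lemma~6.5). All of them are proved below, and no step of our
argument appeals to a result of \cite{Noda_STOM} or \cite{Noda_Revuz}.

\subsection{Organization of the paper and notational conventions}

Section~\ref{sec:top} fixes the topologies. Section~\ref{sec:moments} contains the
moment argument. Section~\ref{sec:conv} deduces the convergence theorems, first
for deterministic and then for random spaces.

We write $\nu(f)$ for $\int f\,d\nu$, and $C_c(N)$ for the compactly supported
continuous functions on $N$. The non-negative ones form $C_c^+(N)$. Probability
measures on a space $\Xi$ form $\mathcal{P}(\Xi)$, which carries the weak
topology. Paths and measures on a closed subset are also regarded as paths and
measures on the whole space.

\section{Preliminaries on topologies}\label{sec:top}

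Throughout this section, $N$ is a locally compact separable metric space and $S$
is a $\bcm$ space.

\subsection{The spaces for paths, PCAFs and STOMs}\label{sec:spaces}

We use the following Polish spaces; see \cite[Chapter~4]{Kallenberg} for the first
two.
\begin{itemize}
  \item $\cM(N)$ consists of the Radon measures on $N$, with the vague topology.
  \item $\cM_*(S\times\Rp)$ consists of the measures that are finite on every
    $S\times[0,T]$. Its test functions are the bounded continuous functions
    vanishing outside some $S\times[0,T]$. It is denoted by
    $\cM_{(*,\mathrm{fin})}$ in \cite{Noda_STOM}.
  \item $C_\uparrow$ consists of the continuous non-decreasing maps $\Rp\to\Rp$,
    with locally uniform convergence.
  \item $\DD(S)$ stands for either $D_{J_1}(S)$, the c\`adl\`ag paths $\Rp\to S$
    with the $J_1$ topology, or $L^0(S)$, the Borel paths modulo null sets with
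    convergence in measure on bounded intervals.
\end{itemize}
For $\xi\in\DD(S)$, define a measure $\Lambda(\xi)$ on $S\times\Rp$ by
$\Lambda(\xi)(f)\coloneqq\int_0^\infty f(\xi_t,t)\,dt$.

\begin{lem}\label{lem:path}
  The map $\Lambda\colon\DD(S)\to\cM(S\times\Rp)$ is continuous and injective.
\end{lem}

\begin{proof}
  If $\xi_n\to\xi$, then every subsequence has a further subsequence converging to
  $\xi$ almost everywhere, so continuity follows by dominated convergence. If
  $\Lambda(\eta)=\Lambda(\xi)$, then $\{(y,t)\mid y\ne\xi_t\}$ is
  $\Lambda(\eta)$-null. Thus $\eta=\xi$ almost everywhere, and everywhere if both
  paths are c\`adl\`ag.
\end{proof}

The next lemma lets us undo a continuous injection.

\begin{lem}\label{lem:lift}
  Let $Y_n$, $n\in\Nb$, be random elements of a Polish space $\Xi$, and let
  $\iota$ be a continuous injection of $\Xi$ into a metric space. If $(Y_n)$ is
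  tight and $\iota(Y_n)\dto\iota(Y_\infty)$, then $Y_n\dto Y_\infty$.
\end{lem}

\begin{proof}
  Let $Q$ be a subsequential limit of the laws of $Y_n$. Then $Q\circ\iota^{-1}$
  is the law of $\iota(Y_\infty)$. For compact $C\subseteq\Xi$, the set $\iota(C)$
  is compact and its preimage is $C$, so $Q(C)=P(Y_\infty\in C)$. By inner
  regularity, $Q$ is the law of $Y_\infty$. Prohorov's theorem concludes the
  proof.
\end{proof}

\subsection{Functions with variable domains}

Non-empty closed sets $F_n\subseteq N$ converge to $F_\infty$ in the \emph{Fell
topology} if every point of $F_\infty$ is a limit of points $z_n\in F_n$, and
every cluster point of a sequence $z_n\in F_n$ lies in $F_\infty$.

\begin{dfn}
  Let $\Xi$ be a metrizable space and let $h_n\colon F_n\to\Xi$, $n\in\Nb$, be
  continuous. We write $h_n\to h_\infty$ in $\hC(N,\Xi)$ if $F_n\to F_\infty$ in
  the Fell topology and
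  \begin{equation}\label{eq:cc}
    h_n(z_n)\to h_\infty(z_\infty)
    \quad\text{whenever } z_n\in F_n \text{ and } z_n\to z_\infty .
  \end{equation}
\end{dfn}

Property \eqref{eq:cc} passes to subsequences, because a convergent subsequence of
points $z_n\in F_n$ can be completed to a convergent sequence.

\begin{rem}\label{rem:constant}
  For a constant sequence $h,h,\dots$, property \eqref{eq:cc} says that $h$ is
  continuous. So if we derive \eqref{eq:cc} from hypotheses that constant
  sequences also satisfy, the continuity of each $h_n$ needs no separate proof.
\end{rem}

\begin{lem}\label{lem:integral}
  Let $h_n\to h_\infty$ in $\hC(N,\mathbb{R})$, with all $h_n$ vanishing outside
  one compact set $C$. Let $\nu_n\to\nu_\infty$ in $\cM(N)$, with $\nu_n$ carried
  by the domain $F_n$ of $h_n$ for each $n\in\Nb$. Then
  $\nu_n(h_n)\to\nu_\infty(h_\infty)$.
\end{lem}

\begin{proof}
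  By Tietze's theorem and a cutoff, $h_\infty$ extends to some $g\in C_c(N)$.
  Enlarge $C$ to contain the support of $g$. We claim that
  $\varepsilon_n\coloneqq\sup_{F_n}|h_n-g|\to0$. Otherwise, along a subsequence,
  there are points $z_n\in F_n\cap C$ converging to some $z\in F_\infty$ with
  $|h_n(z_n)-g(z_n)|$ bounded away from zero. But both terms tend to
  $h_\infty(z)$. Therefore $|\nu_n(h_n)-\nu_n(g)|\le\varepsilon_n\nu_n(C)\to0$,
  while $\nu_n(g)\to\nu_\infty(g)=\nu_\infty(h_\infty)$.
\end{proof}

\subsection{Gromov--Hausdorff-type topologies}\label{sec:GH}

The theorems are stated in the topologies of \cite{Noda_Met}. A \emph{structure}
$\tau$ assigns, functorially, a metrizable space $\tau(S)$ to each $\bcm$ space
$S$, and a topological embedding $\tau(S)\to\tau(M)$ to each isometric embedding
$S\to M$. For the structures called Polish there, the isometry classes of tuples
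$(S,d,\rho,a)$ with $a\in\tau(S)$ form a metrizable space. In it,
$(S_n,d_n,\rho_n,a_n)\to(S_\infty,d_\infty,\rho_\infty,a_\infty)$ means the
following \cite[Sections~1.3 and~6]{Noda_Met}.
\begin{enumerate}[label=\textup{(GH)},leftmargin=*]
  \item\label{GH} All the spaces $S_n$, $n\in\Nb$, embed isometrically in one
    rooted $\bcm$ space $M$, with roots preserved, so that $S_n\to S_\infty$ in
    the Fell topology and $a_n\to a_\infty$ in $\tau(M)$.
\end{enumerate}
A tuple with several entries is treated entry by entry in the same embedding.
Measures converge vaguely, while heat kernels and law maps converge in the sense
of $\hC$. We use nothing about these topologies beyond metrizability and
\ref{GH}.

A \emph{space transformation} $\Psi$ turns rooted $\bcm$ spaces into rooted $\bcm$
spaces, and root-preserving isometric embeddings into maps of the same kind. The
main examples are $\Psi(S)=S$ and, for collisions, $\Psi(S)=S\times S$.

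\section{Moments of STOMs}\label{sec:moments}

Let $X$ be a conservative standard process, with its usual right-continuous
augmented filtration and shifts $\theta_t$. A PCAF of $X$ is an adapted process
$A$ with the following property. On a shift-invariant event of full probability
under every $P^x$, it is finite, continuous and non-decreasing, $A_0=0$, and
$A_{t+s}=A_t+A_s\circ\theta_t$ for all $s,t\ge0$. We set $A=0$ off this event. The
\emph{mean map} of the STOM $\Pi$ in \eqref{eq:STOM} is
\[
  G(x)=G(x;dy\,dt)\coloneqq E^x[\Pi(dy\,dt)].
\]
Note that $\Lambda(X)$ is the STOM of the PCAF $A_t=t$.

\subsection{From first moments to joint laws}

This subsection involves no heat kernels. Let the state space $S$ be a closed
subset of a $\bcm$ space $M$. Let $A^1,\dots,A^l$ be PCAFs whose STOMs $\Pi^i$ have
continuous mean maps $G^i\colon S\to\cM(M\times\Rp)$. Fix
$f_1,\dots,f_l\in C_c^+(M\times\Rp)$. For continuous $h\colon S\times\Rp\to\Rp$,
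set
\begin{equation}\label{eq:K}
  Kh(x,s)\coloneqq\sum_{i=1}^l\int(f_ih)(y,s+t)\,G^i(x;dy\,dt).
\end{equation}
By Lemma~\ref{lem:integral} with a fixed domain, $Kh$ is again finite and
continuous.

\begin{lem}[Kac's formula]\label{lem:Kac}
  For all $x\in S$ and integers $k\ge0$,
  \[
    E^x\Bigl[\Bigl(\sum_{i=1}^l\Pi^i(f_i)\Bigr)^k\Bigr]=k!\,K^k1(x,0).
  \]
\end{lem}

\begin{proof}
  For $s\ge0$, put $Z^s_t\coloneqq\sum_i\int_0^tf_i(X_{t'},s+t')\,dA^i_{t'}$. This
  process is adapted, continuous and non-decreasing in $t$. Its final value
  $Z^s_\infty$ is finite, and is continuous in $s$, hence jointly measurable in
  $(s,\omega)$. Additivity gives
  \begin{equation}\label{eq:additive}
    Z^s_\infty-Z^s_t=Z^{s+t}_\infty\circ\theta_t .
  \end{equation}
  We prove by induction that $E^x[(Z^s_\infty)^k]=k!\,K^k1(x,s)$ for all $(x,s)$.
  The case $k=0$ is trivial.

  Fix $s$, and consider the stopping times
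  $\sigma_b\coloneqq\inf\{t\mid Z^s_t>b\}$, $b\ge0$. We have $\sigma_b<\infty$
  exactly when $b<Z^s_\infty$, and then $Z^s_{\sigma_b}=b$. Hence
  \[
    \frac{(Z^s_\infty)^{k+1}}{(k+1)!}
    =\int_0^{Z^s_\infty}\frac{(Z^s_\infty-b)^k}{k!}\,db
    =\int_0^\infty\one_{\{\sigma_b<\infty\}}
      \frac{(Z^s_\infty-Z^s_{\sigma_b})^k}{k!}\,db .
  \]
  By \eqref{eq:additive}, the strong Markov property at $\sigma_b$ and the
  induction hypothesis, the expectation of the right-hand side is
  \[
    E^x\Bigl[\int_0^\infty\one_{\{\sigma_b<\infty\}}
      K^k1(X_{\sigma_b},s+\sigma_b)\,db\Bigr]
    =E^x\Bigl[\int_0^\infty K^k1(X_t,s+t)\,dZ^s_t\Bigr]
    =K^{k+1}1(x,s).
  \]
  The first equality holds because $dZ^s$ is the image of Lebesgue measure on
  $[0,Z^s_\infty)$ under $b\mapsto\sigma_b$, and the second is \eqref{eq:K}.
\end{proof}

We combine this formula with two textbook facts.
\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=*]
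  \item\label{F1} If $Y_n\ge0$ and $E[Y_n^k]\to E[Y_\infty^k]\le k!\,c^k$ for all
    $k\in\NN$ and some $c<\infty$, then $Y_n\dto Y_\infty$
    \cite[Theorems~30.1 and~30.2]{Billingsley}.
  \item\label{F2} Random Radon measures on a locally compact separable metric
    space $N$ satisfy $\Sigma_n\dto\Sigma_\infty$ in $\cM(N)$ if
    $\Sigma_n(f)\dto\Sigma_\infty(f)$ for every $f\in C_c^+(N)$
    \cite[Theorem~4.11]{Kallenberg}.
\end{enumerate}

\begin{thm}\label{thm:means}
  For each $n\in\Nb$, let $X_n$ be a conservative standard process on a closed
  subset $S_n$ of $M$, and let $\Pi_n^1,\dots,\Pi_n^l$ be STOMs of $X_n$. Suppose
  that their mean maps satisfy $G_n^i\to G_\infty^i$ in $\hC(M,\cM(M\times\Rp))$
  for each $i$. If $x_n\in S_n$ and $x_n\to x_\infty$, then, under the laws
  $P_n^{x_n}$,
  \[
    (\Pi_n^1,\dots,\Pi_n^l)\dto(\Pi_\infty^1,\dots,\Pi_\infty^l)
    \quad\text{in }\cM(M\times\Rp)^l .
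  \]
\end{thm}

\begin{proof}
  Fix $f_1,\dots,f_l\in C_c^+(M\times\Rp)$ and put
  $Y_n\coloneqq\sum_i\Pi_n^i(f_i)$. By \ref{F2}, applied on the disjoint union of
  $l$ copies of $M\times\Rp$, it suffices to show that $Y_n\dto Y_\infty$.

  Let $K_n$ be the operator \eqref{eq:K} for $X_n$. It preserves convergence: if
  functions $h_n\ge0$ on $S_n\times\Rp$ converge to $h_\infty$ in
  $\hC(M\times\Rp,\mathbb{R})$, then $K_nh_n\to K_\infty h_\infty$ in the same
  sense. Indeed, given $(z_n,s_n)\to(z_\infty,s_\infty)$ with $z_n\in S_n$, apply
  Lemma~\ref{lem:integral} to the measures $G_n^i(z_n)$ and the functions
  $(y,t)\mapsto(f_ih_n)(y,s_n+t)$. Starting from $h_n=1$ and iterating, we obtain
  from Lemma~\ref{lem:Kac} that, for every $k$,
  \[
    E_n^{x_n}[Y_n^k]=k!\,K_n^k1(x_n,0)
    \longrightarrow k!\,K_\infty^k1(x_\infty,0)=E_\infty^{x_\infty}[Y_\infty^k].
  \]

  Take a compact $C\subseteq S_\infty\times\Rp$ that contains $(x_\infty,0)$ and
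  every point of $S_\infty\times\Rp$ at which some $f_i$ is non-zero. Put
  $c\coloneqq\max_CK_\infty1<\infty$. Since
  $K_\infty h\le(\max_Ch)\,K_\infty1$, we have $K_\infty^k1\le c^k$ on $C$. Thus
  \ref{F1} applies.
\end{proof}

\subsection{First moments and the Revuz correspondence}

We return to the setting of Section~\ref{sec:framework}. The second assertion
below is needed only for the words ``or equivalently'' in
Theorems~\ref{thm:intro-det} and~\ref{thm:intro-rdm}.

\begin{lem}\label{lem:mean}
  Let $\mu$ be in the local Kato class, and let $G$ be the mean map of its STOM.
  \begin{enumerate}
    \item\label{mean1} For each $x$, the measure $G(x)$ is Radon on $S\times\Rp$
      and equals $p(t,x,y)\,\mu(dy)\,dt$.
    \item\label{mean2} For all $r,\delta>0$,
      $\ e^{-1}\gamma(r,\delta)\le\|\cR_p^{1/\delta}\mu^{(r)}\|_\infty
      \le(1-e^{-1})^{-1}\gamma(r,\delta)$.
  \end{enumerate}
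\end{lem}

\begin{proof}
  \ref{mean1}. Let $D\subseteq S$ be bounded and Borel. By \eqref{eq:Revuz}, the
  measures $G(x;D\times dt)$ and $(\int_Dp(t,x,y)\,\mu(dy))\,dt$ have the same
  Laplace transform, which is finite for large $\alpha$. So they are equal and
  locally finite. The assertion follows, since rectangles determine the measure.

  \ref{mean2}. The first inequality holds because $e^{-t/\delta}\ge e^{-1}$ on
  $[0,\delta]$. For the second, note that $\Pi$ puts no mass over $S^{(r)}$ before
  $X$ first enters this closed set, and that $X$ lies in $S^{(r)}$ at that time.
  The strong Markov property thus gives
  $G(x;S^{(r)}\times[0,\delta])\le\gamma(r,\delta)$ for all $x\in S$. By the Markov
  property, the same bound holds with $[j\delta,(j+1)\delta]$ in place of
  $[0,\delta]$. Multiply by $e^{-j}$ and sum over $j\ge0$.
\end{proof}

\section{Convergence of PCAFs and STOMs}\label{sec:conv}

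Throughout this section, we fix a Polish structure $\tau$, a space transformation
$\Psi$, and one of the two choices of $\DD$.

\begin{dfn}
  A \emph{model} consists of a rooted $\bcm$ space $(S,d,\rho)$, an element
  $a\in\tau(S)$, and a triple $(X,p,\mu)$ as in Section~\ref{sec:framework} on the
  state space $V\coloneqq\Psi(S)$, such that
  $\cL_X\colon V\to\mathcal{P}(\DD(V))$ is continuous. The measure $\mu$ need not
  be in the local Kato class. We now write
  \[
    \cX\coloneqq(S,d,\rho,\mu,a,p,\cL_X),\qquad
    \cX[Y]\coloneqq(S,d,\rho,\mu,a,p,\cL_{(X,Y)}).
  \]
  The tuples $\cX$ of all models form a subspace $\fG$ of a Gromov--Hausdorff-type
  space.
\end{dfn}

Let $B(r)$ be the open ball of radius $r$ about the root of $V$. The hypotheses of
the theorems concern the following two functions on $\fG$:
\begin{align*}
  u_{r,\alpha}(\cX)&\coloneqq
    \sup_{x\in V}\int_0^\infty\!\!\int_{B(r)}e^{-\alpha t}p(t,x,y)\,\mu(dy)\,dt,\\
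  v_{r,R}(\cX)&\coloneqq
    \sup_{x\in B(r)}P^x\bigl(X_t\notin V^{(R)}\text{ for some }t<r\bigr).
\end{align*}
Both are non-decreasing in the first index and non-increasing in the second. The
measure $\mu$ is in the local Kato class exactly when $u_{r,\alpha}(\cX)\to0$ as
$\alpha\to\infty$ for every $r$.

Whenever $\cX_n\to\cX_\infty$ in $\fG$, we fix an embedding as in \ref{GH} and put
$W\coloneqq\Psi(M)$. The state spaces $V_n$ are then closed subsets of $W$ sharing
its root, and
\begin{equation}\label{eq:embedded}
  \begin{gathered}
    \mu_n\to\mu_\infty\ \text{ in }\cM(W),\qquad
    p_n\to p_\infty\ \text{ in }\hC(\Rpp\times W\times W,\mathbb{R}),\\
    \cL_{X_n}\to\cL_{X_\infty}\ \text{ in }\hC(W,\mathcal{P}(\DD(W))).
  \end{gathered}
\end{equation}
In particular, $V_n\to V_\infty$ in the Fell topology. We also write $B(r)$ for the
open ball in $W$.

\begin{lem}\label{lem:lsc}\leavevmode
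  \begin{enumerate}
    \item\label{lsc1} If $\cX_n\to\cX_\infty$ in $\fG$, $x_n\in V_n$ and
      $x_n\to x_\infty$, then
      \[
        p_n(t,x_n,y)\,\mu_n(dy)\,dt\to p_\infty(t,x_\infty,y)\,\mu_\infty(dy)\,dt
        \quad\text{in }\cM(W\times\Rpp).
      \]
    \item\label{lsc2} The functions $u_{r,\alpha}$ and $v_{r,R}$ are lower
      semicontinuous on $\fG$.
  \end{enumerate}
\end{lem}

\begin{proof}
  \ref{lsc1}. Given $f\in C_c(W\times\Rpp)$, apply Lemma~\ref{lem:integral} to the
  measures $\mu_n(dy)\,dt$ and the functions $f(y,t)\,p_n(t,x_n,y)$.

  \ref{lsc2}. Recall that $\nu\mapsto\nu(g)$ is vaguely lower semicontinuous when
  $g\ge0$ is lower semicontinuous. Let $\cX_n\to\cX_\infty$ and
  $x_\infty\in V_\infty$, and choose $x_n\in V_n$ converging to $x_\infty$. Apply
  \ref{lsc1} with $g(y,t)=e^{-\alpha t}\one_{B(r)}(y)$ and take the supremum over
  $x_\infty$. This gives
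  $u_{r,\alpha}(\cX_\infty)\le\liminf_nu_{r,\alpha}(\cX_n)$.

  Next, by Lemma~\ref{lem:path}, the set
  \[
    U\coloneqq\bigl\{\xi\in\DD(W)\bigm|
      \Lambda(\xi)\bigl((W\setminus W^{(R)})\times[0,r)\bigr)>0\bigr\}
  \]
  is open. By right-continuity, the event in the definition of $v_{r,R}$ is
  $\{X\in U\}$. If $x_\infty\in B(r)$, then $x_n\in B(r)$ for large $n$, so the
  portmanteau theorem gives
  $P_\infty^{x_\infty}(X_\infty\in U)\le\liminf_nv_{r,R}(\cX_n)$.
\end{proof}

\subsection{Deterministic spaces}

Let a model with tuple $\cX_n$ be given for each $n\in\Nb$.

\begin{assum}\label{as:det}
  We have $\cX_n\to\cX_\infty$, and
  $\lim_{\alpha\to\infty}\sup_{n\in\NN}u_{r,\alpha}(\cX_n)=0$ for every $r>0$.
\end{assum}

\begin{assum}[Spatial tightness]\label{as:det-tight}
  For every $r>0$, $\lim_{R\to\infty}\sup_{n\in\NN}v_{r,R}(\cX_n)=0$.
\end{assum}

\begin{rem}\label{rem:compare}
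  These conditions follow from those of \cite[Section~6.1]{Noda_STOM}, balls being
  taken in the state space. There the balls are closed, which is immaterial since
  all radii are considered. Also, the limits there are required for each fixed $n$
  and for $\limsup_n$. By monotonicity in $\alpha$ and $R$, these two requirements
  together are equivalent to the one for $\sup_n$.
\end{rem}

\begin{thm}\label{thm:det}
  Under Assumption~\ref{as:det}, every $\mu_n$, $n\in\Nb$, is in the local Kato
  class. Let $A_n$ and $\Pi_n$ be its PCAF and STOM. Then the following statements
  hold, and the law maps appearing in them are continuous.
  \begin{enumerate}
    \item\label{det1} With $\Pi_n$ regarded as an element of $\cM(V_n\times\Rp)$,
      we have $\cX_n[\Pi_n]\to\cX_\infty[\Pi_\infty]$.
    \item\label{det2} Suppose also that $\DD=D_{J_1}$ or that
      Assumption~\ref{as:det-tight} holds. With $(\Pi_n,A_n)$ regarded as an
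      element of $\cM_*(V_n\times\Rp)\times C_\uparrow$, we have
      $\cX_n[\Pi_n,A_n]\to\cX_\infty[\Pi_\infty,A_\infty]$.
  \end{enumerate}
\end{thm}

\begin{proof}
  By Lemma~\ref{lem:lsc}\ref{lsc2}, the suprema in the two assumptions do not
  change if $n=\infty$ is included. So every $\mu_n$ is in the local Kato class,
  and the hypotheses hold for the constant sequence formed from any one of the
  models. In view of \ref{GH} and Remark~\ref{rem:constant}, it suffices to prove
  that the joint laws under $P_n^{x_n}$ converge whenever $x_n\in V_n$ and
  $x_n\to x_\infty$.

  \ref{det1}. We check the hypothesis of Theorem~\ref{thm:means} for the two STOMs
  $\Lambda(X_n)$ and $\Pi_n$. By Remark~\ref{rem:constant} again, only
  \eqref{eq:cc} is at issue. Let $f\in C_c(W\times\Rp)$. The function
  $\xi\mapsto\Lambda(\xi)(f)$ is bounded and continuous, so by \eqref{eq:embedded}
  \[
    E_n^{x_n}[\Lambda(X_n)(f)]\to E_\infty^{x_\infty}[\Lambda(X_\infty)(f)].
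  \]
  Now let $G_n$ be the mean map of $\Pi_n$. Choose $r$ such that $f$ vanishes
  outside $B(r)\times\Rp$. Let $\psi_\delta\colon\Rp\to[0,1]$ be a continuous
  function of time that equals $0$ on $[0,\delta/2]$ and $1$ on $[\delta,\infty)$.
  By Lemmas~\ref{lem:mean}\ref{mean1} and~\ref{lem:lsc}\ref{lsc1},
  \[
    G_n(x_n)(\psi_\delta f)\to G_\infty(x_\infty)(\psi_\delta f)
    \qquad\text{and}\qquad
    |G_n(x_n)(f-\psi_\delta f)|\le e\,\|f\|_\infty\,u_{r,1/\delta}(\cX_n).
  \]
  The last bound tends to $0$ as $\delta\to0$, uniformly in $n\in\Nb$. Hence
  $G_n(x_n)(f)\to G_\infty(x_\infty)(f)$.

  Theorem~\ref{thm:means} now yields
  \begin{equation}\label{eq:pair}
    (\Lambda(X_n),\Pi_n)\dto(\Lambda(X_\infty),\Pi_\infty)
    \quad\text{in }\cM(W\times\Rp)^2 .
  \end{equation}
  Since they converge in distribution, $(X_n)$ is tight in $\DD(W)$ and $(\Pi_n)$
  is tight in $\cM(W\times\Rp)$. Lemma~\ref{lem:lift}, applied to
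  $\iota(\xi,\Sigma)\coloneqq(\Lambda(\xi),\Sigma)$, gives
  $(X_n,\Pi_n)\dto(X_\infty,\Pi_\infty)$.

  \ref{det2}. We first show that $(\Pi_n)$ is tight in $\cM_*(W\times\Rp)$. Fix
  $\varepsilon>0$. There are radii $R_j$ with
  \[
    \sup_nP_n^{x_n}\bigl(X_n(t)\notin W^{(R_j)}\text{ for some }t<j\bigr)
    \le2^{-j}\varepsilon,\qquad j\in\NN .
  \]
  This is immediate under Assumption~\ref{as:det-tight}. If $\DD=D_{J_1}$, it
  follows from the tightness of $(X_n)$, because the paths in a $J_1$-compact set
  are uniformly bounded on bounded intervals.

  Take a vaguely compact set $\mathcal{C}$ that contains each $\Pi_n$ with
  probability at least $1-\varepsilon$. Let $\mathcal{C}'$ consist of the measures
  in $\mathcal{C}$ that vanish on all the open sets
  $(W\setminus W^{(R_j)})\times[0,j)$. Then $\mathcal{C}'$ is vaguely closed, hence
  vaguely compact, and contains each $\Pi_n$ with probability at least
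  $1-2\varepsilon$. It is a subset of $\cM_*(W\times\Rp)$ on which the two
  topologies agree. Indeed, if a test function $f$ vanishes after a time $T<j$, and
  $\chi\in C_c(W)$ equals $1$ on $W^{(R_j)}$, then $\chi f$ has compact support and
  $\Sigma(f)=\Sigma(\chi f)$ for all $\Sigma\in\mathcal{C}'$. This proves
  tightness. By \eqref{eq:pair} and Lemma~\ref{lem:lift},
  $(X_n,\Pi_n)\dto(X_\infty,\Pi_\infty)$ in $\DD(W)\times\cM_*(W\times\Rp)$.

  Finally, $A_n(t)=\Pi_n(W\times[0,t])$. Every STOM lies in the subspace of
  $\cM_*(W\times\Rp)$ of measures whose time marginal has no atoms. On this
  subspace the map $\Sigma\mapsto\Sigma(W\times[0,\cdot\,])\in C_\uparrow$ is
  continuous. Indeed, the time marginals of a convergent sequence converge vaguely,
  so their distribution functions converge pointwise. The convergence is locally
  uniform because these functions are monotone and the limit is continuous. The
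  continuous mapping theorem completes the proof.
\end{proof}

Dropping $\Pi_n$ or $A_n$ from \ref{det2} gives parts (i) and (ii) of
\cite[Theorem~6.6]{Noda_STOM}, and \ref{det1} is its part (iii).
Theorem~\ref{thm:intro-det} is the case $\DD=D_{J_1}$ and $\Psi(S)=S$, with
$\tau(S)$ a single point, by Remark~\ref{rem:compare} and
Lemma~\ref{lem:mean}\ref{mean2}.

\subsection{Random spaces}

For each $n\in\Nb$, let a model be given for almost every point of a complete
probability space with measure $\mathbf{P}_n$, such that its tuple $\cX_n$ is a
random element of $\fG$. Since the closed subsets of $\fG$ are the traces of closed
sets, convergence in distribution means the same in $\fG$ as in the surrounding
Gromov--Hausdorff-type space.

\begin{assum}\label{as:rdm}
  We have $\cX_n\dto\cX_\infty$, and
  $\lim_{\alpha\to\infty}\sup_{n\in\NN}\mathbf{E}_n[u_{r,\alpha}(\cX_n)\wedge1]=0$
  for every $r>0$.
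\end{assum}

\begin{assum}[Spatial tightness]\label{as:rdm-tight}
  For every $r>0$,
  $\lim_{R\to\infty}\sup_{n\in\NN}\mathbf{E}_n[v_{r,R}(\cX_n)]=0$.
\end{assum}

The integrands are measurable by Lemma~\ref{lem:lsc}\ref{lsc2}. These conditions
follow from those of \cite[Section~6.2]{Noda_STOM} as in Remark~\ref{rem:compare},
using bounded convergence for each fixed $n$.

\begin{thm}\label{thm:rdm}
  Under Assumption~\ref{as:rdm}, every $\mu_n$, $n\in\Nb$, is almost surely in the
  local Kato class. Moreover, the following statements hold in the respective
  topologies of Theorem~\ref{thm:det}, and the tuples appearing in them are
  measurable.
  \begin{enumerate}
    \item\label{rdm1} We have $\cX_n[\Pi_n]\dto\cX_\infty[\Pi_\infty]$.
    \item\label{rdm2} If $\DD=D_{J_1}$ or Assumption~\ref{as:rdm-tight} holds, then
      $\cX_n[\Pi_n,A_n]\dto\cX_\infty[\Pi_\infty,A_\infty]$.
  \end{enumerate}
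\end{thm}

\begin{proof}
  Write $\Phi(\cX)$ for $\cX[\Pi]$ in case \ref{rdm1}, and for $\cX[\Pi,A]$ in case
  \ref{rdm2}. Put $w_{r,j}\coloneqq(u_{r,j}\wedge1)+v_{r,j}$ if
  Assumption~\ref{as:rdm-tight} is in force, and $w_{r,j}\coloneqq u_{r,j}\wedge1$
  otherwise.

  Fix $\varepsilon>0$. For $r,k\in\NN$, Markov's inequality provides $j(r,k)$ such
  that
  \[
    \mathbf{P}_n\bigl(w_{r,j(r,k)}(\cX_n)>1/k\bigr)\le2^{-r-k}\varepsilon
    \quad\text{for all }n\in\NN .
  \]
  By Lemma~\ref{lem:lsc}\ref{lsc2}, the set
  \[
    \fC_\varepsilon\coloneqq
    \bigl\{\cX\in\fG\bigm|w_{r,j(r,k)}(\cX)\le1/k\text{ for all }r,k\in\NN\bigr\}
  \]
  is closed in $\fG$. We have
  $\mathbf{P}_n(\cX_n\in\fC_\varepsilon)\ge1-\varepsilon$ for $n\in\NN$, and hence,
  by the portmanteau theorem, also for $n=\infty$.

  For each $r$, $w_{r,j}\to0$ uniformly on $\fC_\varepsilon$ as $j\to\infty$. So
  Theorem~\ref{thm:det} applies to every convergent sequence in $\fC_\varepsilon$.
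  It shows that all these models have their measure in the local Kato class, and
  that $\Phi$ is continuous on $\fC_\varepsilon$. (It also shows that $\Phi$ is well
  defined there: given two models with the same tuple, use one as a constant
  sequence and the other as its limit.) Each $\cX_n$ lies almost surely in
  $\bigcup_{i\in\NN}\fC_{1/i}$, on which $\Phi$ is Borel. This proves the assertions
  on the Kato class and on measurability.

  Let $F$ be a continuous $[0,1]$-valued function on the target space of $\Phi$. By
  Tietze's theorem, there is a continuous $H\colon\fG\to[0,1]$ that equals
  $F\circ\Phi$ on $\fC_\varepsilon$. Then
  \[
    \bigl|\mathbf{E}_n[F(\Phi(\cX_n))]-\mathbf{E}_n[H(\cX_n)]\bigr|\le\varepsilon
    \quad\text{for all }n\in\Nb,
    \qquad
    \mathbf{E}_n[H(\cX_n)]\to\mathbf{E}_\infty[H(\cX_\infty)].
  \]
  As $\varepsilon$ is arbitrary, $\Phi(\cX_n)\dto\Phi(\cX_\infty)$.
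\end{proof}

As in the deterministic case, this contains the three parts of
\cite[Theorem~6.14]{Noda_STOM}. Together with Lemma~\ref{lem:mean}\ref{mean2}, it
also gives Theorem~\ref{thm:intro-rdm}.

\end{document}
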